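\documentclass{article}
\usepackage{amsmath,amssymb}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\CC}{\mathbb C}
\newcommand{\mcB}{\mathcal B}
\newcommand{\mcC}{\mathcal C}
\newcommand{\mcD}{\mathcal D}
\newcommand{\mcQ}{\mathcal Q}
\DeclareMathOperator{\MW}{MW}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Div}{Div}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sing}{Sing}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}
\newtheorem{mthm}{Theorem}
\newtheorem{Rem}[mthm]{Remark}
\newtheorem{Definition}[mthm]{Definition}

\newcommand{\qed}{\hfill $\Box$\par\medskip}
\newcommand{\proof}{\noindent\textsl{Proof}.\hskip 3pt}

\begin{document}

\begin{center}
{\bf\Large Short proofs of the theorems of Bannai and Tokunaga\\[2pt]
on the Abel--Jacobi map\\[2pt]
and\\[4pt]
on Zariski $N$-plets of conics}
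\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Bannai and Tokunaga compared the Abel--Jacobi maps of two elliptic surfaces
attached to a plane quartic, and deduced the existence of Zariski $N$-plets of
conic arrangements. We give short, independent proofs of both results. The first
follows by pushing divisors down to the singular double plane. The second needs
only chords of contact and the winding number of one rational function.
\end{abstract}

\section*{Introduction}

The purpose of this article is to simplify the proofs of the two theorems of
Bannai and Tokunaga \cite{BT}: their main result on the Abel--Jacobi map, and its
application to the topology of conic arrangements. We work over $\CC$.

For an elliptic surface $S$ with zero section $O$, write $(\MW(S),\dot{+})$ for
the group of sections. Adding up the points in which a divisor $D$ meets the
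generic fiber produces a section $s(D)$, and $D\mapsto s(D)$ is the Abel--Jacobi
map.

The first theorem concerns the following surfaces. Take a reduced quartic
$\mcQ\subset\PP^2$ that is not a union of lines. Write $f:S''\to\PP^2$ for the
double plane with branch curve $\mcQ$, and $\rho:\bar S\to S''$ for its canonical
resolution. Choose general points $p_1,p_2$ on a non-linear component of $\mcQ$.
The lines through $p_i$ pull back to a pencil of genus one curves on $\bar S$.
Two blow-ups $\mu_i:S_{p_i}\to\bar S$ turn this pencil into an elliptic
fibration, whose zero section $O_i$ is the second exceptional curve.

Consider curves $D_1,\dots,D_m$ on $\bar S$, missing the points over $p_1$ and
$p_2$, whose strict transforms $s_i(D_j)$ on $S_{p_i}$ are sections for $i=1,2$.
Set
\[
C_i=s_i(D_1)\dot{+}\cdots\dot{+}s_i(D_m)\in\MW(S_{p_i}).
\]

\begin{mthm}[\cite{BT}]\label{thm:AJ}
If $C_2\ne O_2$, then the strict transform $\widehat C_2\subset S_{p_1}$ of the
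curve $\mu_2(C_2)$ satisfies
\[
s(\widehat C_2)=C_1 .
\]
\end{mthm}

The statement in \cite{BT} also assumes that $\mu_2(C_2)$ misses the point over
$p_1$, which we do not need. The proof there expands a divisor in fiber
components on each surface and uses that the two lists of coefficients agree. We
push forward one step further, to $S''$ instead of $\bar S$. Both Mordell--Weil
groups then become the same quotient of the class group of $S''$, and there are
no coefficients to compare.

The second theorem requires two definitions.

\begin{Definition}{\rm
Reduced plane curves $\mcB_1,\dots,\mcB_N$ form a {\it Zariski $N$-plet} if they
have the same combinatorial type, while the pairs $(\PP^2,\mcB_i)$ are mutually
non-homeomorphic. The first requirement is equivalent to the curves having
homeomorphic embeddings in their tubular neighborhoods; see \cite{ACT}.
}\end{Definition}

\begin{Definition}{\rm
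A {\it Namba--Tsuchihashi arrangement of type $k$}, or {\it $k$-NT arrangement},
is a union of $k+2$ smooth conics
\[
\mcB=\mcQ+\mcC_1+\cdots+\mcC_k,\qquad \mcQ=\mcC'+\mcC'',
\]
in which
\begin{enumerate}
\item[(i)] every $\mcC_i$ touches each of $\mcC'$, $\mcC''$ at two distinct points,
\item[(ii)] all other pairs of components meet transversally, and
\item[(iii)] no point lies on three components.
\end{enumerate}
}\end{Definition}

These conditions fix the combinatorial type. The case $k=2$ of the next theorem
goes back to Namba and Tsuchihashi \cite{NT}.

\begin{mthm}[\cite{BT}]\label{thm:Z}
Write $y(k,3)$ for the number of partitions of $k$ into at most three parts. One
can find $y(k,3)$ $k$-NT arrangements, with a common quartic $\mcQ$, no two of
which are related by a homeomorphism of $\PP^2$ preserving $\mcQ$. When $k\ge3$,
these arrangements are a Zariski $y(k,3)$-plet.
\end{mthm}

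In \cite{BT} this is derived from Theorem~\ref{thm:AJ}, the structure of a
Mordell--Weil lattice, an existence criterion for dihedral covers, and a computer
verification of general position for one explicit quartic. Our proof uses none of
these, and works for any two transversal smooth conics $\mcC':q'=0$ and
$\mcC'':q''=0$. Each $\mcC_i$ has two chords of contact, and we call their common
point its {\it vertex}. The key observation is that $\mcC_i$ and $\mcC_j$ have
the same vertex exactly when $q'/q''$ has a continuous square root on
$(\mcC_i\cup\mcC_j)\setminus\mcQ$. This is a topological condition, and three
vertices are available.

\begin{Rem}{\rm
Invariants of this kind are known. The existence of the square root is a case of
Shirane's connected number \cite{Shirane}, and is closely related to Bannai's
splitting type \cite{Bannai} and to the linking invariant of Guerville-Ball\'e and
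Meilhan \cite{GM}. Splitting types relative to two conics are computed in
\cite{ABSST}, for other arrangements, by elliptic surfaces and by Gr\"obner bases.
Shimada \cite{Shimada} treats conics tangent to a smooth quartic by means of the
lattice of the double plane, and obtains general position from Bertini's theorem.
The family (\ref{eq:family}) below is classical, as is the description of common
chords by chords of contact; see \cite{Salmon}. What we add is
Proposition~\ref{prop:key}, which evaluates the invariant by looking at two line
pairs, so that the whole proof takes place in the plane. The dihedral covers of
\cite{BT} also carry information on fundamental groups. This is not part of either
theorem, and we do not recover it.
}\end{Rem}

There are four sections. Standard facts are collected in \S1, and
Theorem~\ref{thm:AJ} is proved in \S2. The arrangements are built and analyzed in
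\S3, and Theorem~\ref{thm:Z} follows in \S4.

\section{Preliminaries}

\subsection{The Abel--Jacobi map}\label{ss:abel}

Let $S$ be an elliptic surface with zero section $O$ and generic fiber $E$. For a
divisor $D$ of degree $d$ on $E$, the section $s(D)$ is characterized by
$(D-dO)|_E\sim(s(D)-O)|_E$. By Abel's theorem on $E$, the map
$s:\Div(S)\to\MW(S)$ is a homomorphism sending each section to itself. The
divisors that restrict to zero on $E$ are those supported in fibers. Hence
\begin{quote}
$\ker s$ is generated by $O$, the components of the fibers, and the principal
divisors.
\end{quote}
Compare \cite[Theorem~1.3]{Shioda}.

\subsection{Line pairs through four points}\label{ss:four}

Let $Z\subset\PP^2$ consist of four points, no three collinear. Exactly three line
pairs contain $Z$, one for each division of $Z$ into two pairs. Their double
points lie outside $Z$ and are called the {\it diagonal points} of $Z$. Two
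different conics through $Z$ have no common component, so they meet only in $Z$.
Thus the three diagonal points are distinct, and none of them lies on a smooth
conic through $Z$.

\subsection{Winding numbers}

Let $\mcQ$ be the union of two distinct smooth conics $q'=0$ and $q''=0$. Put
\[
U=\PP^2\setminus\mcQ,\qquad g=q'/q'':U\to\CC^*.
\]
The first homology of the complement of a plane curve with components of degrees
$d_i$ is generated by their meridians $\gamma_i$, with the single relation
$\sum d_i\gamma_i=0$ \cite[Chapter~4, Proposition~1.3]{Dimca}. In particular
$\Hom(H_1(U,\ZZ),\ZZ)\cong\ZZ$.

\begin{lem}\label{lem:top}
Let $X\subset U$ be a connected algebraic curve and $h:U\to U$ a homeomorphism.
Then $g$ has a continuous square root on $X$ if and only if it has one on $h(X)$.
\end{lem}

\proof The winding number of $g$ defines $w:H_1(U,\ZZ)\to\ZZ$. It is $1$ on a
meridian of $q'=0$, so $w$ generates $\Hom(H_1(U,\ZZ),\ZZ)$. Therefore
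$w\circ h_*=\pm w$. By the lifting criterion for coverings, $g$ has a square root
on $X$ exactly when $w$ is even on all loops in $X$, and likewise for $h(X)$. \qed

\section{Proof of Theorem~\ref{thm:AJ}}

Let $p$ be $p_1$ or $p_2$, and let $\nu:S_p\to\bar S\to S''$ be the composite map,
a birational morphism onto a normal surface. We note two features of the
construction.

\begin{enumerate}
\item[(a)] {\it Every curve contracted by $\nu$, other than $O$, lies in a fiber.}
The fibration is induced by projection from $p$. So the curves over a singular
point of $\mcQ$ lie in the fiber of the line joining that point to $p$. The only
remaining curve is the first exceptional curve over $p$. It lies in the fiber of
the tangent line, whose inverse image is the member of the pencil that is singular
over $p$.

\item[(b)] {\it For every line $L$ through $p$, the divisor $f^*L$ is reduced and
irreducible.} It suffices that $L$ meet $\mcQ$ transversally somewhere, for then
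the equation of $\mcQ$ is not a square on $L$. This happens at $p$ unless $L$ is
the tangent line. As $p$ is general, the tangent line meets $\mcQ$ transversally
at two further points.
\end{enumerate}

Let $\Cl(S'')$ be the group of Weil divisors modulo linear equivalence, and let
$H$ be the class of the pull-back of a line. The group
\[
M=\Cl(S'')/\ZZ H
\]
does not depend on $p$. We write $[D]$ for the class in $M$ of a divisor $D$ on
$S''$.

\begin{prop}\label{prop:class}
Divisors $D,D'$ on $S_p$ satisfy $s(D)=s(D')$ if and only if
$[\nu_*D]=[\nu_*D']$.
\end{prop}

\proof The kernel of $\nu_*:\Div(S_p)\to\Div(S'')$ is generated by the contracted
curves, so it lies in $\ker s$ by (a) and \S\ref{ss:abel}. Hence
$\ker s=\nu_*^{-1}(\nu_*\ker s)$. Now $\nu_*$ kills $O$ and maps the principal
divisors onto the principal divisors. By (b), the fiber of a line $L$ has just one
uncontracted component, and its image is $f^*L$. So $\nu_*\ker s$ consists
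precisely of the divisors whose class lies in $\ZZ H$. \qed

Put $\nu_i=\rho\circ\mu_i$. The divisors $C_i$ and $\sum_j s_i(D_j)$ have the same
image under $s$, so $[\nu_{i*}C_i]=\sum_j[\rho_*D_j]$ for $i=1,2$. Since
$\widehat C_2$ and $C_2$ are strict transforms of the same curve on $\bar S$,
\[
[\nu_{1*}\widehat C_2]=[\nu_{2*}C_2]=\sum_j[\rho_*D_j]=[\nu_{1*}C_1].
\]
Proposition~\ref{prop:class} gives $s(\widehat C_2)=s(C_1)=C_1$. \qed

\section{Construction of Namba--Tsuchihashi arrangements and their vertices}

From now on $\mcC':q'=0$ and $\mcC'':q''=0$ are any two smooth conics meeting
transversally, $\mcQ=\mcC'+\mcC''$, and $g=q'/q''$.

Let $\mcQ+\mcC_1+\cdots+\mcC_k$ be a $k$-NT arrangement. Let $u_i=0$ be the line
through the two points of $\mcC_i\cap\mcC'$, and $v_i=0$ the line through the two
points of $\mcC_i\cap\mcC''$. These are the {\it chords of contact}. On $\mcC_i$
the functions $q'/u_i^2$ and $q''/v_i^2$ have neither zeros nor poles, so they are
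constant. We scale $u_i$ and $v_i$ so that
\begin{equation}\label{eq:chords}
q'=u_i^2,\qquad q''=v_i^2\qquad\mbox{on }\mcC_i .
\end{equation}
Because no point lies on three components, $u_i$ is not proportional to $v_i$. For
the same reason, if $i\neq j$ then $u_i$ is not proportional to $u_j$, nor $v_i$
to $v_j$. The {\it vertex} of $\mcC_i$ is the point $u_i=v_i=0$.

\begin{lem}\label{lem:exist}
Let $\mcB=\mcQ+\mcC_1+\cdots+\mcC_k$ be a $k$-NT arrangement, $k\ge0$, and let $V$
be a diagonal point of $\mcC'\cap\mcC''$. Then $\mcB$ extends to a $(k+1)$-NT
arrangement whose new conic has vertex $V$.
\end{lem}

\proof The line pair through $\mcC'\cap\mcC''$ with double point $V$ belongs to
the pencil spanned by $\mcC'$ and $\mcC''$. After rescaling $q''$, we can thus
write $q'-q''=4lm$ with linear forms $l,m$ whose only common zero is $V$. For
$t\in\CC^*$ put $u=tl+m/t$ and $v=tl-m/t$. Then $u^2-v^2=4lm$, so we have a conic
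\begin{equation}\label{eq:family}
\mcD_t:\quad F_t:=q'-u^2=q''-v^2=0 .
\end{equation}
We check that each of the following holds for all but finitely many $t$.

\smallskip
(1) {\it $\mcD_t$ avoids any given finite set, such as $\Sing(\mcB)$.}
If $F_t=q'-2lm-t^2l^2-t^{-2}m^2$ vanishes at a point for infinitely many $t$, then
$l=m=q'=0$ there. But $V\notin\mcC'$ by \S\ref{ss:four}.

\smallskip
(2) {\it $\mcD_t$ is smooth.} On a line contained in $\mcD_t$, both $q'$ and $q''$
are squares. Such a line is one of the finitely many common tangents of $\mcC'$
and $\mcC''$. Apply (1) to one point on each of them.

\smallskip
(3) {\it $\mcD_t$ touches each of $\mcC'$, $\mcC''$ at two distinct points, and
its vertex is $V$.} By (\ref{eq:family}), $\mcD_t$ cuts $\mcC'$ in $u^2=0$ and
$\mcC''$ in $v^2=0$. The lines $u=0$ and $v=0$ meet at $V$ and move with $t$, and
only finitely many lines through $V$ are tangent to $\mcC'$ or $\mcC''$.

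\smallskip
(4) {\it $\mcD_t$ is transversal to each $\mcC_j$.} By (1) we need only consider
points outside $\mcQ$. On $\mcD_t\setminus\mcQ$ we have $u^2v^2=q'q''\ne0$, and
hence $\partial F_t/\partial t=-2uv/t\ne0$. So the algebraic curve
\[
\Gamma=\{(P,t)\in(\mcC_j\setminus\mcQ)\times\CC^*\mid F_t(P)=0\}
\]
is smooth. A tangency of $\mcD_t$ with $\mcC_j$ at $P$ makes $(P,t)$ a critical
point of the regular function $t$ on $\Gamma$, and this function has only finitely
many critical values.

\smallskip
For general $t$, therefore, $\mcB+\mcD_t$ is the required arrangement. \qed

\begin{prop}\label{prop:key}
In a $k$-NT arrangement, two conics $\mcC_i\ne\mcC_j$ have the same vertex if and
only if $g$ has a continuous square root on $(\mcC_i\cup\mcC_j)\setminus\mcQ$.
\end{prop}

\proof The set $Z=\mcC_i\cap\mcC_j$ consists of four points outside $\mcQ$, no
three collinear. By (\ref{eq:chords}) it lies on both of the line pairs
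\[
\Lambda':\ (u_i-u_j)(u_i+u_j)=0,\qquad
\Lambda'':\ (v_i-v_j)(v_i+v_j)=0 .
\]
So $u_i/u_j$ equals $+1$ at the two points of $Z$ on one line of $\Lambda'$, and
$-1$ at the other two. The same holds for $v_i/v_j$ and $\Lambda''$.

The continuous square roots of $g$ on the connected set $\mcC_i\setminus\mcQ$ are
$\pm u_i/v_i$, and those on $\mcC_j\setminus\mcQ$ are $\pm u_j/v_j$. Two of them
glue along $Z$ if and only if $u_i/u_j=\pm v_i/v_j$ on $Z$, with the same sign at
all four points. This says that $\Lambda'$ and $\Lambda''$ divide $Z$ into the
same two pairs. By \S\ref{ss:four}, that happens if and only if their double
points $u_i=u_j=0$ and $v_i=v_j=0$ coincide. Equivalently, $u_i,v_i,u_j,v_j$ have
a common zero, that is, the two vertices coincide. \qed

\section{Proof of Theorem~\ref{thm:Z}}

Let $V_1,V_2,V_3$ be the diagonal points of $\mcC'\cap\mcC''$. Take a partition
$k=k_1+k_2+k_3$ with $k_1\ge k_2\ge k_3\ge0$. Starting from $\mcQ$ and applying
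Lemma~\ref{lem:exist} $k$ times, we obtain a $k$-NT arrangement in which exactly
$k_a$ of the conics $\mcC_i$ have vertex $V_a$, for $a=1,2,3$. This gives $y(k,3)$
arrangements of the same combinatorial type.

Let $h:(\PP^2,\mcB)\to(\PP^2,\widetilde\mcB)$ be a homeomorphism between two of
them. The singular points of such a curve are the points where it is not a
topological manifold, and its irreducible components are the closures of the
connected components of its smooth part. So $h$ maps singular points to singular
points and components to components.

Suppose that $h(\mcQ)=\mcQ$. By Proposition~\ref{prop:key} and
Lemma~\ref{lem:top}, $\mcC_i$ and $\mcC_j$ have the same vertex if and only if
$h(\mcC_i)$ and $h(\mcC_j)$ do. Hence $\mcB$ and $\widetilde\mcB$ come from the
same partition of $k$. This proves the first assertion.

Finally, each of $\mcC'$ and $\mcC''$ contains $2k+4$ singular points of the
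arrangement, while each $\mcC_i$ contains $4+4(k-1)=4k$. For $k\ge3$ these numbers
differ, so every $h$ satisfies $h(\mcQ)=\mcQ$. This proves the second assertion.
\qed

\begin{rem}{\rm
No other vertices occur in any $k$-NT arrangement. By (\ref{eq:chords}), both
$q'-u_i^2$ and $q''-v_i^2$ are equations of $\mcC_i$, so
$q'-\lambda q''=u_i^2-\lambda v_i^2$ for some $\lambda\ne0$. This is a line pair
through $\mcC'\cap\mcC''$ whose double point is the vertex of $\mcC_i$. Thus the
number $3$ in $y(k,3)$ counts the singular members of a pencil of conics.
}\end{rem}

\end{document}
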